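\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bt}{\boxtimes}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SVir}{\mathrm{SVir}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}

\title{Classification of Superconformal Nets\\ without Modular Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Carpi--Kawahigashi--Longo classification of superconformal nets with central charge less than $3/2$. Such a net is determined by a local $Q$-system in the product of two $SU(2)$ categories. We show, by a congruence for the statistics phases and an argument with fusion rules, that this $Q$-system is the tensor product of two $Q$-systems for $SU(2)$. Thus the nets correspond to pairs of Dynkin diagrams of type $A$, $D_{2n}$, $E_6$, $E_8$ whose Coxeter numbers differ by $2$. No modular invariant, $S$-matrix or resolution of fixed points is used.
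\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A large symmetry leaves little freedom to a quantum field theory. On the circle this becomes a precise statement when the central charge is small: the net generated by the stress-energy tensor then has finitely many sectors, every model is a finite-index extension of it, and one can hope to list all models. Kawahigashi and Longo did so for local conformal nets with $c<1$ \cite{KL}.

With supersymmetry the corresponding range is $c<3/2$, where
\begin{equation}\label{c}
c=\frac32\Big(1-\frac{8}{m(m+2)}\Big),\qquad m=3,4,5,\dots
\end{equation}
by \cite{FQS}. The superconformal nets in this range were classified by Carpi, Kawahigashi and Longo \cite{CKL}. Their list consists of the super-Virasoro nets, their index $2$ extensions and six exceptional nets, and it matches the type I partition functions found by Cappelli \cite{Ca}. It was later transferred to vertex operator superalgebras in \cite{CGGH}.

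The proof in \cite{CKL}, the only one we know of, attaches a modular invariant to each extension. For odd $m$ it invokes the classification by Gannon and Walton \cite{GW}. For even $m$ it lifts the invariant through the resolution of a fixed point to a product of three $SU(2)$ theories, applies a Galois parity rule, examines six values of $m$ separately, and concludes by Gannon's classification of the modular invariants for two $SU(2)$ factors \cite{G}. Existence and uniqueness are then checked for each entry of the list.

Our purpose is to show that all of this can be replaced by the following three observations. First, the Bose part of a superconformal net contains only Neveu--Schwarz sectors, so the fixed point, which is a Ramond sector, never enters. Second, the statistics phase of a Neveu--Schwarz sector is the ratio of two $SU(2)$ phases, at levels $m-2$ and $m$, and this ratio is $1$ only if both phases are $1$ (Lemma \ref{phases}). Third, one of the two levels is not divisible by $4$, and at such a level the fusion rules force the $Q$-system to be a tensor product (Proposition \ref{split}). The classification, Theorem \ref{main}, follows at once, with existence and uniqueness and with no distinction among the values of $m$.

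The factors of the tensor product are given by the $A$-$D$-$E$ list for a single $SU(2)_\ell$, see \cite{X1,BE,KO,KL}. We include a proof of this known list in the Appendix, to make clear that it needs no modular invariants either. From \cite{CKL} we take the setting, namely the super-Virasoro nets and their description by the cosets of Goddard, Kent and Olive \cite{GKO}, but no step of the classification.

The closest earlier idea is the description by Davydov, Nikshych and Ostrik \cite[Theorem 3.6]{DNO} of commutative algebras in a product of two braided categories, where the failure to be a tensor product is measured by a subcategory common to the two sides. Proposition \ref{split} shows directly, without their theorem, that nothing is common in our case. The coprimality of $m/2$ and $m/2+1$ is also used in \cite{CKL}, there within the parity rule, and so is the crossed product of Section \ref{fermi}. The argument of \cite{CKL} shows in addition that no local extension of the Bose subnet contains a Ramond sector. This is not part of the classification theorem, and we neither use nor reprove it.

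\section{Extensions of conformal nets}

In this section we fix the notation and reduce the classification of Fermi extensions to that of local ones.

\subsection{$Q$-systems and $\alpha$-induction}

In a unitary braided fusion category we denote the unit by $\iota$, the dimension by $d$ and the statistics phase by $\om$, and we set $\langle\la,\nu\rangle=\dim\Hom(\la,\nu)$. A \emph{$Q$-system} will be a normalized $C^*$-Frobenius algebra $\theta$ with $\langle\iota,\theta\rangle=1$. It is \emph{local} if its product is commutative, a condition that does not change if the braiding is reversed. We shall use the following general facts.

\begin{itemize}
\item[(Q1)] $Q$-systems up to unitary equivalence are the same as Frobenius algebras with $\langle\iota,\theta\rangle=1$ up to algebra isomorphism. Every irreducible component of a local $Q$-system has $\om=1$ \cite[Sects. 2, 3]{CGGH}.

\item[(Q2)] The right modules over a local $Q$-system $\theta$ form a unitary fusion category with unit $\theta$. The map $\la\mapsto\alpha_\la=\la\otimes\theta$ is a tensor functor preserving dimensions, every irreducible module is contained in some $\alpha_\la$, and
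\begin{equation}\label{rec}
\langle\alpha_\la,\alpha_\nu\rangle=\langle\theta\la,\nu\rangle\ ,
\end{equation}
see \cite{X1,BE,KO}.

\item[(Q3)] Let $\N$ be a completely rational local conformal net. Its irreducible local extensions $\B$ have finite index \cite[Prop. 2.3]{KL}. Up to isomorphism, they correspond bijectively to the local $Q$-systems $\theta$ in $\Rep(\N)$; here $\theta$ is the dual canonical endomorphism and $d(\theta)$ is the index \cite[Theorem 4.9]{LR}. They are conformal, and localised diffeomorphisms are implemented by unitaries of $\N$ \cite[Prop. 3.7]{Car}.

\item[(Q4)] On the real line, a DHR endomorphism $\la$ of $\N$ has two extensions $\alpha^\pm_\la$ to $\B$. They are given on $\B(K)$ by $\Ad u^*$, where the unitary $u$ of $\N$ transports $\la$ to the right, respectively to the left, of the interval $K$. They coincide if and only if $\la$ has trivial monodromy with $\theta$. On such $\la$ they define a braided tensor functor $\alpha$ into $\Rep(\B)$, which preserves localisation and satisfies Frobenius reciprocity with the restriction \cite{LR,BE}.
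\end{itemize}

\subsection{Fermi extensions and their Bose parts}\label{fermi}

For the axioms of a Fermi conformal net we refer to \cite[Sect. 2]{CKL}. The Reeh--Schlieder and Bisognano--Wichmann theorems hold, and the grading is implemented by the $2\pi$-rotation \cite{DLR,GL}.

Let $\V$ be a Fermi conformal net with non-trivial grading and completely rational Bose subnet $\N$. A \emph{Fermi extension} of $\V$ is a Fermi conformal net $\A$ that contains $\V$ as a subnet with $\V(I)'\cap\A(I)=\mathbb C$. Isomorphisms of extensions are understood to fix the subnet pointwise.

For each bounded interval $J$ of $\mathbb R= S^1\smallsetminus\{-1\}$ choose an odd selfadjoint unitary $v_J\in\V(J)$. Fix an interval $I$ and put $v=v_I$. Then $\sigma=\Ad v|_\N$ is an involutive DHR automorphism with $\om_\sigma=-1$, and the unitary $u_J=v_Jv$ of $\N$ transports it to $J$.

\begin{proposition}\label{bose}
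Taking the Bose part is a bijection from the isomorphism classes of Fermi extensions of $\V$ onto those of irreducible local extensions of $\N$ whose $Q$-system has trivial monodromy with $\sigma$.
\end{proposition}

\begin{proof}
Let $\A$ be a Fermi extension with Bose part $\B$. The involution $\Ad v$ acts on $R=\N(I)'\cap\A(I)$ with fixed points $\mathbb C$, so $\dim R\le 2$. The dilations of $I$ preserve $R$ and form a connected group, hence they act trivially on $R$. Since only the scalars in $\A(I)$ are dilation invariant, $R=\mathbb C$. Thus $\B$ is an irreducible extension of $\N$.

If $b\in\B(K)$ and $J$ lies on either side of $K$, then $u_J^*bu_J=vbv$. So $\alpha_\sigma^+=\Ad v=\alpha_\sigma^-$, and the monodromy is trivial by (Q4). Moreover
\begin{equation}\label{cross}
\A(J)=\B(J)+\B(J)u_Jv\ ,\qquad vbv=\alpha_\sigma(b)\ ,
\end{equation}
and the vacuum state vanishes on odd elements. Hence an isomorphism between the Bose parts of two extensions extends, by $v\mapsto v$, to a vacuum preserving isomorphism of the two nets on $\mathbb R$. The implementing unitary intertwines the M\"obius representations by the Bisognano--Wichmann property, so the nets on $S^1$ are isomorphic.

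Conversely, let $\B$ have a $Q$-system $\theta$ with trivial monodromy with $\sigma$. Then $\tau=\alpha_\sigma$ is an involutive DHR automorphism of $\B$ extending $\sigma$. On two copies of the vacuum Hilbert space of $\B$, let $b$ act as $b\oplus\tau(b)$ and $v$ as the flip. This also represents $\V$, and we define $\A$ by \eqref{cross}. The unitary $v_J=u_Jv$ implements $\Ad u_J\circ\tau$, which is localised in $J$. Therefore $\A(J)=\B(J)\vee\V(J)$, and $\V(J)$ commutes with $\B(K)$ if $J\cap K=\varnothing$. So $\A$ inherits graded locality from $\B$ and $\V$, with grading unitary $1\oplus-1$.

The representation $\mathrm{id}\oplus\tau$ of $\B$ is diffeomorphism covariant with positive energy \cite{DFK,We}. Localised diffeomorphisms are implemented by unitaries of $\N$, which act geometrically on both $\B$ and $\V$, hence on $\A$. As $\om_\tau=-1$, the $2\pi$-rotation is $1\oplus-1$ \cite{GL}. Thus $\A$ extends to a Fermi conformal net on $S^1$, with unique vacuum and Bose part $\B$. Finally, the dual canonical endomorphism of $\N\subset\A$ is $\theta\oplus\theta\sigma$, and $\sigma\not\prec\theta$ by (Q1). So $\N$, and a fortiori $\V$, is irreducible in $\A$.
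\end{proof}

\section{Local $Q$-systems and $SU(2)$}

\subsection{One factor}

Let $\C_\ell$ be the representation category of the net $SU(2)_\ell$, $\ell\ge1$ \cite{Wa}. Its irreducible objects $\la_0,\dots,\la_\ell$ are self-conjugate, and $\la_i\la_j$ is the sum of the $\la_k$ with $k\equiv i+j \pmod 2$ and $|i-j|\le k\le\min(i+j,2\ell-i-j)$. We have
\[
d(\la_1)=2\cos\frac{\pi}{\ell+2}\ ,\qquad
\om_j=\om_j^{(\ell)}=\exp\Big(2\pi i\,\frac{j(j+2)}{4(\ell+2)}\Big)\ .
\]
In particular $\om_\ell=i^\ell$, and $\om_j=1$ is possible only for even $j$. We write $\C_\ell^\ev$ for the subcategory generated by the $\la_j$ with $j$ even, and use the superscript ``rev'' for the reversed braiding.

The next result is \cite[Sect. 6]{KO} and \cite[Theorem 2.4]{KL}. A proof is given in the Appendix.

\begin{proposition}\label{ade}
Up to equivalence, $\C_\ell$ has exactly one local $Q$-system on each of the following objects, and no others:
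\[
\begin{array}{lll}
A_{\ell+1}: & \la_0\ , & \text{every }\ell\ ;\\
D_{\ell/2+2}: & \la_0\oplus\la_\ell\ , & \ell\in4\mathbb Z\ ;\\
E_6: & \la_0\oplus\la_6\ , & \ell=10\ ;\\
E_8: & \la_0\oplus\la_{10}\oplus\la_{18}\oplus\la_{28}\ , & \ell=28\ .
\end{array}
\]
\end{proposition}

\subsection{Splitting in a product}

We now come to the main step.

\begin{proposition}\label{split}
Let $\C$ be $\C_\ell$ or $\C_\ell^\rev$, with $\ell\notin4\mathbb Z$, and let $\D$ be a unitary braided fusion category. Let $\theta$ be a local $Q$-system in $\C\bt\D$ such that $\om_j=1$ for every component $\la_j\bt\nu$ of $\theta$. Then $\theta$ is equivalent to $\theta_1\bt\theta_2$ for local $Q$-systems $\theta_1$ in $\C$ and $\theta_2$ in $\D$.
\end{proposition}

\begin{proof}
Let $\theta_1$ and $\theta_2$ be the largest subobjects of $\theta$ in $\C\bt\iota$ and in $\iota\bt\D$. These subcategories are closed under products and conjugates. So $\theta_1$ and $\theta_2$ are subalgebras on which the Frobenius form is non-degenerate, and they are local $Q$-systems by (Q1).

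We induce with respect to $\theta$ and write $\alpha_j=\alpha_{\la_j\bt\iota}$, $\beta_\nu=\alpha_{\iota\bt\nu}$. By \eqref{rec},
\begin{equation}\label{two}
\langle\alpha_j,\alpha_k\rangle=\langle\theta_1,\la_j\la_k\rangle\ ,\qquad
\langle\alpha_j,\beta_{\bar\nu}\rangle=\langle\theta,\la_j\bt\nu\rangle\ .
\end{equation}
Let $\E$ be the set of irreducible components of all the $\beta_\nu$. Note that the components of a product of two elements of $\E$ are again in $\E$. By \eqref{two} and the hypothesis,
\begin{equation}\label{star}
\alpha_j\text{ has a component in }\E\ \Longrightarrow\ \om_j=1\ .
\end{equation}

We claim that the unit $\alpha_0$ is the only element of $\E$ that occurs in any $\alpha_j$. Suppose that $j>0$ and $\alpha_j$ has a component in $\E$. Then $\om_j=1$, and so $j<\ell$ because $\om_\ell=i^\ell\ne1$. Also $\om_2=e^{4\pi i/(\ell+2)}\neq1$, so by \eqref{star} no component of $\alpha_2$ lies in $\E$. Since $\ell\notin4\mathbb Z$, Proposition \ref{ade} leaves two possibilities for $\theta_1$.

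If $\theta_1=\la_0$, then $\alpha_j$ is irreducible by \eqref{two}, hence it belongs to $\E$. But $\alpha_2\prec\alpha_j\alpha_j$ for $0<j<\ell$, a contradiction.

If $\ell=10$ and $\theta_1=\la_0\oplus\la_6$, then $48$ divides $j(j+2)$, so $j=6$. By \eqref{two}, $\alpha_2$ is irreducible and different from $\alpha_0$, while
\[
\langle\alpha_6,\alpha_6\rangle=2\ ,\qquad \langle\alpha_6,\alpha_0\rangle=\langle\alpha_6,\alpha_2\rangle=1\ .
\]
Thus $\alpha_6=\alpha_0\oplus\alpha_2$, and the component in $\E$ is $\alpha_0$. This proves the claim.

The claim and \eqref{two} give
\[
\langle\theta,\la_j\bt\nu\rangle
=\langle\alpha_j,\alpha_0\rangle\langle\alpha_0,\beta_{\bar\nu}\rangle
=\langle\theta_1,\la_j\rangle\langle\theta_2,\nu\rangle\ ,
\]
so $\theta$ and $\theta_1\bt\theta_2$ are isomorphic objects. As $\theta$ is commutative, its product restricts to a unital algebra homomorphism $\theta_1\bt\theta_2\to\theta$. The kernel is a proper submodule of $\theta_1\bt\theta_2$, which is irreducible as a module over itself by (Q2). The homomorphism is therefore injective, hence an isomorphism, and we conclude by (Q1).
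\end{proof}

\noindent{\it Remark.} The assumption on $\ell$ cannot be dropped, as the simple current $Q$-system $(\la_0\bt\la_0)\oplus(\la_4\bt\la_4)$ in $\C_4\bt\C_4$ shows.

\section{Super-Virasoro nets in the discrete series}

\subsection{Sectors of the Bose subnet}\label{sectors}

From now on $\V=\SVir_c$ is the super-Virasoro net with $c$ as in \eqref{c}, and $\N=\SVir_c^0$ is its Bose subnet. The net $\N$ is the coset of the diagonal $SU(2)_m$ in $\G=SU(2)_{m-2}\otimes SU(2)_2$ \cite{GKO}, \cite[Sect. 6.4]{CKL}, and it is completely rational \cite{X4,L}. The representation $\la_j\bt\la_l$ of $\G$ restricts to $SU(2)_m\otimes\N$ as
\begin{equation}\label{branch}
\bigoplus_{k\,:\ j+k+l\ \text{even}}\la_k\bt(j,k,l)\ ,
\end{equation}
and this defines the representations $(j,k,l)$ of $\N$.

We recall their properties from \cite[Sect. 4.3]{X2} and \cite[Sect. 2.2]{X3}. Every irreducible sector of $\N$ is contained in one of them, and $(j,k,l)\simeq(m-2-j,m-k,2-l)$. The $(j,k,0)$ are irreducible and mutually inequivalent. Triples multiply by the $SU(2)$ fusion rules in each entry, and $(j,k,l)$ has dimension $d(\la_j)d(\la_k)d(\la_l)$ and statistics phase
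\begin{equation}\label{spin}
\om^{(m-2)}_j\,\overline{\om^{(m)}_k}\,\om^{(2)}_l\ .
\end{equation}

The automorphism $\sigma$ of Section \ref{fermi} is $(0,0,2)$, so $\sigma\,(j,k,l)=(j,k,2-l)$. Its monodromy with an irreducible $\la\prec(j,k,l)$ is $\om_{\sigma\la}/\om_\sigma\om_\la=(-1)^l$. Hence the irreducible sectors having trivial monodromy with $\sigma$ are exactly the $(j,k,0)$ with $j\equiv k\pmod 2$, the \emph{Neveu--Schwarz sectors}.

\subsection{The even sectors}

The next lemma is a standard consequence of Xu's work on cosets.

\begin{lemma}\label{even}
The sectors $(j,k,0)$ with $j$ and $k$ even generate a subcategory of $\Rep(\N)$ that is braided equivalent to $\C^\ev_{m-2}\bt(\C^\ev_m)^\rev$, with $(j,k,0)$ corresponding to $\la_j\bt\la_k$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ and $\mathcal Y$ be the categories generated by the $(j,0,0)$ and by the $(0,k,0)$. The products $(j,0,0)(0,k,0)=(j,k,0)$ are irreducible and distinct, and by \eqref{spin} the two factors have trivial monodromy. So the subcategory in question is $\mathcal X\bt\mathcal Y$.

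By \eqref{branch}, the inclusion $SU(2)_m\otimes\N\subset\G$ has finite index, with dual canonical endomorphism $\eta=\bigoplus_k\la_k\bt(0,k,0)$. As $(0,k,0)\ne\iota$ for $k\neq0$, each of the two subnets is the relative commutant of the other. For such a pair of completely rational nets, the pairing of sectors in $\eta$ comes from a tensor equivalence that reverses the braiding \cite[Theorem 2.13]{X5}. Thus $\mathcal Y\simeq(\C^\ev_m)^\rev$.

The objects of $\iota\bt\mathcal X$ have trivial monodromy with $\eta$, so (Q4) gives a braided tensor functor $\mathcal X\to\Rep(\G)$. By reciprocity and \eqref{branch}, the image of $(j,0,0)$ contains $\la_j\bt\la_0$. The two have the same dimension, so they coincide. Thus $\mathcal X\simeq\C^\ev_{m-2}$.
\end{proof}

\section{Classification of superconformal nets}

A \emph{superconformal net} with central charge $c$ is a Fermi extension of $\SVir_c$. By Proposition \ref{bose} and Section \ref{sectors}, we have to find the local $Q$-systems of $\N$ whose components are Neveu--Schwarz sectors.

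\subsection{Statistics phases}

\begin{lemma}\label{phases}
If a Neveu--Schwarz sector $(j,k,0)$ has statistics phase $1$, then $j$ and $k$ are even and $\om^{(m-2)}_j=\om^{(m)}_k=1$.
\end{lemma}

\begin{proof}
By \eqref{spin} we have $\om^{(m-2)}_j=\om^{(m)}_k$, that is
\[
(m+2)\,j(j+2)\equiv m\,k(k+2)\pmod{4m(m+2)}\ .
\]
If $j$ and $k$ were odd, then $j(j+2)\equiv k(k+2)\equiv-1\pmod4$, and we would get $m+2\equiv m\pmod 4$. So both are even, and $8$ divides $j(j+2)$ and $k(k+2)$. With $g=\gcd(m,2)$, the orders of the two roots of unity then divide $m/g$ and $(m+2)/g$ respectively. These numbers are coprime, so the common value is $1$.
\end{proof}

\subsection{The list}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}\hline
Label & $m$ & $\theta$\\ \hline
$(A_{m-1},A_{m+1})$ & $m\ge3$ & $(0,0,0)$\\
$(A_{4n-1},D_{2n+2})$ & $4n$ & $(0,0,0)\oplus(0,m,0)$\\
$(D_{2n+2},A_{4n+3})$ & $4n+2$ & $(0,0,0)\oplus(m-2,0,0)$\\ \hline
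$(A_9,E_6)$ & $10$ & $(0,0,0)\oplus(0,6,0)$\\
$(D_6,E_6)$ & $10$ & $(0,0,0)\oplus(0,6,0)\oplus(8,0,0)\oplus(8,6,0)$\\
$(E_6,A_{13})$ & $12$ & $(0,0,0)\oplus(6,0,0)$\\
$(E_6,D_8)$ & $12$ & $(0,0,0)\oplus(6,0,0)\oplus(0,12,0)\oplus(6,12,0)$\\
$(A_{27},E_8)$ & $28$ & $(0,0,0)\oplus(0,10,0)\oplus(0,18,0)\oplus(0,28,0)$\\
$(E_8,A_{31})$ & $30$ & $(0,0,0)\oplus(10,0,0)\oplus(18,0,0)\oplus(28,0,0)$\\ \hline
\end{tabular}
\caption{Dual canonical endomorphisms of the Bose parts ($n\ge1$)}
\label{list}
\end{table}

We can now prove the theorem of Carpi, Kawahigashi and Longo.

\begin{theorem}\label{main}
Up to isomorphism, there is exactly one superconformal net with $c<3/2$ for each entry of Table \ref{list}, and there are no others. Thus these nets are:
\begin{enumerate}
\item the super-Virasoro nets, with labels $(A_{m-1},A_{m+1})$;
\item their index $2$ extensions, with labels $(A_{4n-1},D_{2n+2})$ and $(D_{2n+2},A_{4n+3})$;
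\item six exceptional nets, with labels $(A_9,E_6)$, $(D_6,E_6)$, $(E_6,A_{13})$, $(E_6,D_8)$, $(A_{27},E_8)$, $(E_8,A_{31})$.
\end{enumerate}
In each case the inclusion of $\SVir^0_c$ in the Bose part has the dual canonical endomorphism $\theta$ shown in the table.\footnote{In the row $(D_6,E_6)$, the table in the arXiv version of \cite{CKL} has a misprint, with $(8,6,0)$ repeated. The text of \cite{CKL} gives the four sectors listed here.}
\end{theorem}

\begin{proof}
Let $\theta$ be a local $Q$-system of $\N$ with Neveu--Schwarz components. By (Q1) and Lemma \ref{phases}, each component $(j,k,0)$ has $j,k$ even and $\om_j^{(m-2)}=\om_k^{(m)}=1$. By Lemma \ref{even} we may regard $\theta$ as a local $Q$-system in $\C_{m-2}\bt\C_m^\rev$. One of $m-2$ and $m$ is not divisible by $4$. Applying Proposition \ref{split} to that factor, we get $\theta\simeq\theta_1\bt\theta_2$, with $\theta_1$ and $\theta_2$ local $Q$-systems at levels $m-2$ and $m$.

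Conversely, any such $\theta_1$ and $\theta_2$ have only even components. So, by Lemma \ref{even}, $\theta_1\bt\theta_2$ is a local $Q$-system of $\N$ with Neveu--Schwarz components.

By Proposition \ref{ade}, the pairs $(\theta_1,\theta_2)$ correspond to the pairs of diagrams of type $A$, $D_{2n}$, $E_6$, $E_8$ with Coxeter numbers $m$ and $m+2$. These pairs, with their pairwise distinct products $\theta_1\bt\theta_2$, are the entries of Table \ref{list}. By (Q3) and Proposition \ref{bose}, they correspond bijectively to the superconformal nets, and the index over $\SVir_c$ is $d(\theta)$.
\end{proof}

\noindent{\it Remark.} The nets in the list remain distinct if one forgets the embedding of $\SVir_c$. Indeed the central charge, which is an invariant of the Bose part \cite{CW}, determines $m$. For fixed $m$ the numbers $d(\theta)$ in the table are distinct, hence so are the $\mu$-indices $\mu_\N/d(\theta)^2$ of the Bose parts \cite[Prop. 24]{KLM}.

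\appendix
\section{Appendix: the list for $SU(2)_\ell$}

We prove Proposition \ref{ade}. The graph argument goes back to Ocneanu, see \cite{X1,BE,KO}, and the uniqueness argument follows \cite{EO,DY}. Put $\rho=\la_1$ and $\delta=d(\rho)$.

\subsection{The Dynkin diagram}

Let $\theta$ be a local $Q$-system in $\C_\ell$ and write $\alpha_j=\alpha_{\la_j}$. Let $\Gamma$ be the graph whose vertices are the irreducible $\theta$-modules, with $\langle\alpha_1a,b\rangle$ edges between $a$ and $b$. It is connected by (Q2), and it is bipartite because $\theta$ has only even components. The dimensions form a Perron--Frobenius eigenvector with eigenvalue $\delta<2$. By the classification of graphs of norm less than $2$ \cite[Sect. 1.4]{GHJ}, $\Gamma$ is an $A$-$D$-$E$ diagram with Coxeter number $\ell+2$.

The vertex $o=\alpha_0$ has the smallest dimension, namely $1$. So it is an end of the diagram in type $A$, and the end of a longest leg in types $D$ and $E$; this fixes $o$ up to a symmetry of $\Gamma$. The recursion $\alpha_{j+1}=\alpha_1\alpha_j-\alpha_{j-1}$ now computes the multiplicities $\langle\theta,\la_j\rangle=\langle\alpha_j,o\rangle$ from $\Gamma$. For $A_{\ell+1}$, $D_{\ell/2+2}$, $E_6$ and $E_8$ it gives the objects in Proposition \ref{ade}, and for $E_7$ it gives $\la_0\oplus\la_8\oplus\la_{16}$. By (Q1), type $E_7$ is excluded since $\om_8^{(16)}=e^{2\pi i/9}$, and type $D$ requires $\om_\ell=1$, that is $\ell\in4\mathbb Z$.

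The remaining cases all occur. Type $D$ is the simple current extension by $\la_\ell$, and $E_6$, $E_8$ come from the conformal inclusions $SU(2)_{10}\subset SO(5)_1$ and $SU(2)_{28}\subset(G_2)_1$ \cite{X1,BE}.

\subsection{Uniqueness}

We show that $(\Gamma,o)$ determines the algebra $\theta$. Recall that $\C_\ell$ is a Temperley--Lieb category: there is $r\in\Hom(\iota,\rho^2)$ with
\[
r^*r=\delta\ ,\qquad (r^*\otimes1_\rho)(1_\rho\otimes r)=-1_\rho\ ,
\]
and $r$, $r^*$ generate all morphisms between the powers of $\rho$.

For each ordered pair of adjacent vertices choose an isometry of modules $t_{ab}\colon b\to\rho\otimes a$, and write
\[
r\otimes1_a=\sum_{b\sim a}c_{ab}\,(1_\rho\otimes t_{ab})\,t_{ba}\ .
\]
The two relations for $r$ become
\[
\sum_{b\sim a}|c_{ab}|^2=\delta\ ,\qquad c_{ab}\,\overline{c_{ba}}=-1\ .
\]
As $\Gamma$ is a tree, these determine all the $|c_{ab}|$, by induction from the ends. Changing the phase of $t_{ab}$, we may assume $c_{ab}>0$ whenever $a$ is at even distance from $o$. Then all the $c_{ab}$ depend only on $(\Gamma,o)$.

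The space $H_n=\Hom(\rho^n,\theta)$ is identified with the space of module maps $\rho^n\otimes o\to o$. It has a basis indexed by the loops of length $n$ at $o$, obtained by composing the $t_{ab}^*$ along the loop. In these bases, $r$ and $r^*$ act by deleting or inserting a step back and forth, with coefficients given by the $c_{ab}$. The map $H_n\times H_{n'}\to H_{n+n'}$ induced by the product of $\theta$ is the concatenation of loops. Thus the functor $\Hom(\,\cdot\,,\theta)$ on the powers of $\rho$, together with its product, depends only on $(\Gamma,o)$. Every object of $\C_\ell$ is a sum of subobjects of these powers, so by Yoneda's lemma the same holds for the algebra $\theta$. By (Q1) the $Q$-system is unique. \qed

\section{Outlook}

The method is not tied to supersymmetry. For the Virasoro nets with $c<1$ the relevant levels are $m-2$ and $m-1$, the proof of Lemma \ref{phases} goes through with $m+1$ in place of $m+2$, and again one level is not divisible by $4$. So the same steps lead to the list of \cite{KL}. It would be interesting to find an analogue of Proposition \ref{split} for diagonal cosets of higher rank, where the classification of modular invariants is much less complete.

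\end{document}
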